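\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,parskip}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathscr G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\de}{\delta_{\mathrm{eff}}}

\title{\textsc{A covering criterion for percolation in one-dimensional inhomogeneous long-range models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the weight-dependent random connection model on the line has a finite percolation threshold. Gracar, L\"uchtrath and M\"onch answered this when an effective decay exponent differs from $2$. We replace the exponent by an explicit covering condition and show that it is necessary for every kernel and profile. It is also sufficient for every kernel if the profile has bounded support, and for every profile if a certain single-scale integral has a limit in $[0,\infty]$. This decides the finiteness of the threshold on the whole phase diagram of the interpolation kernel, including the critical soft Boolean model. It also yields models that percolate through rare hubs although edges on any single scale become improbable. An example shows that the condition is not sufficient for all pairs of kernel and profile.

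\medskip\noindent\textbf{AMS-MSC 2020:} 60K35 (Primary), 05C80 (Secondary)
\end{abstract}

\section{Introduction and overview of the results}

\subsection*{Background and motivation}
An infinite cluster on the line has to overcome gaps of every size, so its existence depends on the supply of long edges. Suppose first that $x,y\in\Z$ are joined independently with probability $1-e^{-\beta J(|x-y|)}$. Then $J(r)\asymp r^{-2}$ is the borderline decay \cite{NS,AN,DGT}. Building on \cite{HST}, Wang, Li, Chen and Yao \cite{WLCY} recently found the exact condition for a supercritical phase: $\sum_r\min(r,L)J(r)$ must be at least of order $\log L$. They state this for Ising chains, and the random-cluster comparison transfers it to percolation.

In the weight-dependent random connection model, edges are correlated through vertex weights, and much less is known. Gracar, L\"uchtrath and M\"onch \cite[Theorem~1.1]{GLM} proved that the threshold $\beta_c$ is finite if an effective decay exponent $\de$ is smaller than $2$, and infinite if it is larger than $2$. Gracar and Lees \cite{GL} then proved $\beta_c<\infty$ for one kernel with $\de=2$, and by comparison for the age-dependent random connection model. We know of no criterion for general kernels that works at $\de=2$. This paper gives one.

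\subsection{Discussion of results}
We use the setting of \cite{GLM}. A \emph{kernel} is a symmetric function $g\colon(0,1)^2\to(0,\infty)$, non-decreasing in each argument, with $\iint 1/g<\infty$. A \emph{profile} is a non-increasing integrable function $\rho\colon(0,\infty)\to[0,1]$ that is not identically zero. Put
\[
\varphi(s,t,r)=\rho\big(g(s,t)r\big).
\]
The vertices of $\G_\beta$ form a unit Poisson process on $\mathbb R\times(0,1)$, the second coordinate being the \emph{mark}. Vertices $(x,s)$ and $(y,t)$ are joined independently with probability $\varphi(s,t,|x-y|/\beta)$. The threshold $\beta_c$ is the infimum of those $\beta$ for which there is an infinite cluster. We call $\rho$ \emph{polynomial} with index $\delta>1$ if $\rho(z)\asymp1\wedge z^{-\delta}$ on $(0,\infty)$.

\subsubsection*{The covering criterion.}
For $1\le r\le R$ define
\begin{align*}
M(r)&=\inf_{0\le u\le1}\Big\{ru+r^2\int_u^1\!\!\int_u^1\varphi(s,t,r)\dd s\dd t\Big\},\\
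B(r,R)&=\inf_{0\le u\le1}\Big\{ru+\int_R^\infty\!\!\int_0^1\min\Big(1,\,r\int_u^1\varphi(s,t,y)\dd s\Big)\dd t\dd y\Big\}.
\end{align*}
The double integral in $M$ is that of \cite{GLM}, with its cut-off optimised. Roughly, $M(r)$ is the cost of having no edge between two intervals of length $r$ at distance $r$. Likewise, $B(r,R)$ is the cost of having no edge longer than $R$ at an interval of length $r$. For integer \emph{scales} $k\ge0$ write $r_k=4^k$, $M_k=M(r_k)$, $B_{i,j}=B(r_i,r_j)$, and
\[
q_\kappa(k)=\min_{0\le m\le k}4^{k-m}\exp\Big(-\kappa\sum_{l=m}^{k-1}M_l\Big)\le1 .
\]
The \emph{covering condition} holds if there are $\kappa>0$ and a family $\mathscr I$ of finite intervals of scales with
\begin{equation}\label{C}
\sum_{[i,j]\in\mathscr I}e^{-\kappa B_{i,j}}+\sum_{k\notin\bigcup\mathscr I}q_\kappa(k)<\infty.\tag{C}
\end{equation}

\begin{theorem}[Covering criterion]\label{main}\leavevmode
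\begin{enumerate}[(a)]
\item For every kernel and every profile, $\beta_c<\infty$ implies \eqref{C}.
\item Conversely, \eqref{C} implies $\beta_c<\infty$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\rho$ has bounded support;
\item $\liminf_{r\to\infty}M(r)>0$ or $\lim_{r\to\infty}M(r)=0$;
\item $\sup_{r\ge1}B(r,r)<\infty$.
\end{enumerate}
\item There are a kernel and a profile for which \eqref{C} holds and $\beta_c=\infty$.
\end{enumerate}
\end{theorem}

To explain the condition, call an interval \emph{isolated} if no edge has exactly one endpoint in it. There are two ways to rule out isolated intervals of length about $r_k$ around the origin. Shorter edges may bridge all candidate endpoints, which fails with probability about $q_\kappa(k)$. Or an edge longer than $r_j$ may start within distance $r_i$ of the origin. This rules out all scales $k\in[i,j]$ at once and fails with probability about $e^{-\kappa B_{i,j}}$. Condition \eqref{C} asks that all scales can be dealt with at finite total risk.

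\subsubsection*{The case $\boldsymbol{\de=2}$.}
Often \eqref{C} reduces to the simpler condition
\begin{equation}\label{A}
\liminf_{k\to\infty}\frac1k\sum_{l<k}\min(1,M_l)>0.\tag{A}
\end{equation}

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}[(a)]
\item For every profile, \eqref{A} implies $\beta_c<\infty$, and $\int_1^\infty M(r)\dd r/r<\infty$ implies $\beta_c=\infty$.
\item If $\rho$ is polynomial and $M$ is bounded, then $\beta_c<\infty$ if and only if \eqref{A} holds.
\item If $\rho$ is polynomial and $M(r)$ has a limit in $[0,\infty]$, then $\beta_c<\infty$ if and only if the limit is positive.
\end{enumerate}
\end{corollary}

The two hypotheses of \cite[Theorem~1.1]{GLM} give, respectively, $M(r)\ge r^{\varepsilon}$ and $M(r)\le r^{-\varepsilon}$ for some $\varepsilon>0$ and all large $r$. So part (a) already contains that theorem.

\begin{remark}
Our results leave $\beta_c$ undecided only if all of the following hold: $\rho$ has unbounded support, \eqref{C} holds, \eqref{A} fails, $M(r)\not\to0$, and $B(r,r)$ is unbounded. By Theorem~\ref{main}(c), a criterion for this case must differ from \eqref{C}, and we have not found one. For $g\equiv1$ on $\Z$ such oscillating models are covered by \cite{WLCY}, which we do not supersede there. We do not know whether \eqref{C} is sufficient for all polynomial profiles.
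\end{remark}

\subsubsection*{Analysis of concrete models.}
If $\varphi(\cdot,\cdot,r)\ge p$ on $(0,\sigma)\times(0,\tau)$ with $\sigma\le\tau$, then distinguishing $u\ge\sigma/2$ from $u<\sigma/2$ gives
\begin{equation}\label{rect}
M(r)\ge\min\big(r\sigma/2,\ r^2\sigma\tau p/4\big).
\end{equation}

\begin{corollary}\label{interp}
Let $g(s,t)=(s\wedge t)^\gamma(s\vee t)^\alpha$ with $\gamma\in[0,1)$ and $\alpha\in[0,2-\gamma)$, and let $\rho$ be polynomial with index $\delta$. Then $\beta_c<\infty$ if and only if $\delta\le2$, or $\gamma+\alpha\ge1$, or $\gamma\ge1-1/\delta$.
\end{corollary}
\begin{proof}
In the three cases apply \eqref{rect} with $(\sigma,\tau)=(1,1)$, $(1/r,1/r)$ and $(1/r,1)$. We may take $p$ of order $r^{-2}$, $1$ and $r^{-1}$ respectively, so \eqref{A} holds. For all other parameters, $\beta_c=\infty$ by \cite[Theorem~1.4]{GLM}.
\end{proof}

The line $\gamma+\alpha=1$ is due to \cite{GL}. The segment $\gamma=1-1/\delta$, $\alpha<1/\delta$, which contains the critical soft Boolean model, appears to be new.

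The next example percolates for a reason that has no homogeneous counterpart. Put $\ell(s)=16+\log(1/s)$.

\begin{proposition}\label{hubex}
Let $\rho=\1_{(0,1]}$, $b\ge0$, $f(x)=x(\log\log x)^b$ and
\[
g(s,t)=(s\wedge t)\,\ell(s\wedge t)^2\big/f(\ell(s\vee t)).
\]
Then $M(r)\to0$, and $\beta_c<\infty$ if and only if $b\ge1$.
\end{proposition}
\begin{proof}
The function $g$ is monotone, and $\iint1/g=2\int_0^1(\log\log\ell(t))^b\dd t<\infty$. If marks $s\le t$ are joined at distance $y$, then $ys\le f(\ell(s))/\ell(s)^2$. Hence $s=o(1/y)$, and $M(y)\to0$.

Let $y\ge r$ be large. A mark $t$ that is joined at distance $y$ to a mark $s\ge1/r$ satisfies $t<1/y$, and so $t\le f(\ell(1/r))/(y\log^2y)$. Conversely, for a small $c>0$, every $t\le cf(\log r)/(y\log^2y)$ is joined at distance $y$ to all marks up to $2r^{-1/2}$. A cut-off $u\ge r^{-1/2}$ costs at least $r^{1/2}$. Integrating over $y$, we get for large $i\le j$
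\[
c'\,\tfrac ij(\log\log i)^b\le B_{i,j}\le1+C\,\tfrac ij(\log\log i)^b .
\]
If $b\ge1$, the intervals $[2^n,2^{n+1}]$ give \eqref{C}.

Let $b<1$ and suppose that \eqref{C} holds. Since $M_l\to0$, the function $q_\kappa$ is bounded away from zero, so $\mathscr I$ covers all large scales. Summability forces $j\le i\log i$ for all but finitely many $[i,j]\in\mathscr I$. Covering $[k,k^2]$ then takes at least of order $\log k/\log\log k$ intervals, and each contributes at least $\exp(-C'(\log\log k)^b)$. The total diverges as $k\to\infty$, a contradiction. Now apply Theorem~\ref{main}.
\end{proof}

Here $\sum_{l<k}M_l+B_{k,k}=o(k)$. By Lemma~\ref{edges} and the Harris inequality, an interval of length $L$ is therefore isolated with probability $L^{-o(1)}$. So the logarithmic criterion of \cite{WLCY} does not extend to inhomogeneous models.

\begin{remark}
It is conjectured in \cite{GLM} that $\de=2$ excludes $\beta_c=0$. This is false. Take $\rho(z)=1\wedge z^{-3}$ and $g(s,t)=(s\vee t)/\ell(s\vee t)$. The logarithm does not affect the exponent, so $\de=2$ as for the kernel $s\vee t$. Following \cite{GL}, keep only marks below $u$ and apply $(x,t)\mapsto(ux,t/u)$. The image contains the model with kernel $s\vee t$ and parameter $\beta\ell(u)$, which percolates for small $u$ by Corollary~\ref{interp}.
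\end{remark}

\subsubsection*{Organisation of the remainder of the paper.}
Section~\ref{setup} contains the basic estimates and reduces Theorem~\ref{main}(a),(b) to four propositions. The three existence results are proved in Section~\ref{exist} and the non-existence result in Section~\ref{absence}. Section~\ref{counter} constructs the example of Theorem~\ref{main}(c).

\section{General set up and proof of Theorem~\ref{main}}\label{setup}

\subsection{Conventions and edge estimates}
After a dilation, $\G_\beta$ has vertex intensity $\beta$ and connection probability $\varphi(s,t,|x-y|)$. We use this description from now on, and by monotonicity we assume $\beta\ge1$. By ergodicity, an infinite cluster exists with probability $0$ or $1$.

We use two standard inequalities. First, events that are preserved when vertices and edges are deleted are positively correlated. This Harris inequality follows by applying the classical one to the edges and then \cite[Theorem~20.4]{LP} to the vertices. Second, a Poisson variable with mean $\mu$ is smaller than $\mu/2$ with probability at most $e^{-\mu/8}$.

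Directly from the definitions, $M(r)\le r$ and $B(r,R)\le r$, and $M(r')\le(r'/r)^2M(r)$ for $r'\ge r$. Also, $B(r,R)$ decreases to $0$ as $R\to\infty$, because $\varphi$ is integrable.

A mark in $(2^{-i},2^{1-i}]$ is said to have \emph{class} $i$. For $u\in(0,1]$, a finite collection $X$ of marks is \emph{$(\Lambda,u)$-regular} if it has at least $\Lambda2^{-i}$ marks of class $i$ for every $i\ge1$ with $2^{-i}\ge u/4$.

\begin{lemma}\label{reg}
If $X$ is $(\Lambda,u)$-regular and $f\ge0$ is non-increasing, then $\sum_{s\in X}f(s)\ge\frac\Lambda2\int_u^1f$. A Poisson process on $(0,1)$ of intensity at least $2\Lambda$ fails to be $(\Lambda,u)$-regular with probability at most $3e^{-\Lambda u/16}$.
\end{lemma}
\begin{proof}
The marks of a prescribed class $i\ge2$ contribute at least $\Lambda2^{-i}f(2^{1-i})\ge\frac\Lambda2\int_{2^{1-i}}^{2^{2-i}}f$, and these ranges of integration cover $(u,1)$. For the second claim put $x=\Lambda u/16$. The failure probability is at most $\min(1,\sum_{j\ge0}e^{-2^jx})\le3e^{-x}$.
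\end{proof}

\begin{lemma}\label{edges}
There are absolute constants $C_0\ge1$ and $c_0>0$ such that the following hold for $1\le r\le R$ and $K\in\mathbb N$.
\begin{enumerate}[(a)]
\item With probability at least $e^{-2K\beta^2B(r,R)}$, no edge longer than $2R$ has an endpoint in a given interval of length $Kr$.
\item With probability at least $e^{-600\beta^2M(r)}$, no edge longer than $2r$ has both endpoints in a given interval of length $24r$.
\item With probability at most $C_0e^{-c_0\beta B(r,R)}$, no edge of length at least $R/2$ has an endpoint in a given interval of length $r/64$.
\item With probability at most $C_0e^{-c_0\beta M(r)}$, no edge joins two given disjoint intervals of length $r/16$ that lie in a common interval of length $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G(u)$ be the integral term in the definition of $B(r,R)$, and let $X$ be the collection of marks in the given interval.

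(a) By the Harris inequality we may take $K=1$. With probability $e^{-\beta ru}$, all marks in $X$ exceed $u$. Given the vertices in the interval, the number of their neighbours at distance more than $R$ from the interval is Poisson with mean at most
\[
2\beta\int_R^\infty\!\!\int_0^1\min\Big(1,\sum_{s\in X}\varphi(s,t,y)\Big)\dd t\dd y .
\]
Conditionally on all marks in $X$ exceeding $u$, this has expectation at most $2\beta^2G(u)$. By Jensen's inequality the probability in question is at least $e^{-\beta ru-2\beta^2G(u)}$. Optimise over $u$.

(b) Cut the interval into $24$ pieces of length $r$. For each of the $276$ pairs of pieces, forbid marks below $u$ in both and apply Jensen's inequality as in (a). The pair then spans no edge longer than $2r$ with probability at least $e^{-2\beta^2M(r)}$. Combine the pairs by the Harris inequality.

(c) We may assume $B(r,R)>0$. Put $u=B(r,R)/(2r)$, so that $G(u)\ge B(r,R)/2$. A vertex at distance $y/2\ge R/2$ to the right of the interval is within distance $y$ of all its points. The number of such vertices with a neighbour in the interval is conditionally Poisson with mean at least
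\[
\frac\beta4\int_R^\infty\!\!\int_0^1\min\Big(1,\sum_{s\in X}\varphi(s,t,y)\Big)\dd t\dd y .
\]
If $X$ is $(\beta r/128,u)$-regular, this is at least $\beta G(u)/1024$. Now use Lemma~\ref{reg}.

(d) We may assume $M(r)>0$. Put $u=M(r)/(2r)$, so that $r^2\int_u^1\int_u^1\varphi(s,t,r)\dd s\dd t\ge M(r)/2$. If both intervals carry $(\beta r/32,u)$-regular marks, the connection probabilities between them sum to at least $(\beta/64)^2M(r)/2$. Use Lemma~\ref{reg} again.
\end{proof}

We also need a comparison of $B$ with $M$. Put $h_r(t,y)=\min\big(1,r\int_{1/r}^1\varphi(s,t,y)\dd s\big)$. The choice $u=1/r$ gives
\begin{equation}\label{Bh}
B(r,R)\le1+\int_R^\infty\!\!\int_0^1h_r(t,y)\dd t\dd y .
\end{equation}
If $1\le r\le y$ and $M(y)<1$, then
\begin{equation}\label{hM}
\int_0^1h_r(t,y)\dd t\le\frac{M(y)}y,\qquad\int_{1/y}^1h_r(t,y)\dd t\le\frac{rM(y)}{y^2}.
\end{equation}
Indeed, a nearly optimal cut-off $v$ for $M(y)$ is smaller than $1/y$. With $Q=\int_v^1\int_v^1\varphi(s,t,y)\dd s\dd t$, the two integrals are at most $v+rQ$ and $rQ$.

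\subsection{Reduction to four propositions}

\begin{proposition}[Bounded support]\label{Phard}
If $\rho$ has bounded support and \eqref{C} holds, then $\beta_c<\infty$.
\end{proposition}
\begin{proposition}[Edges on many scales]\label{Pedges}
If \eqref{A} holds, then $\beta_c<\infty$.
\end{proposition}
\begin{proposition}[Hubs]\label{Phubs}
If $M(r)\to0$ and \eqref{C} holds, then $\beta_c<\infty$.
\end{proposition}
\begin{proposition}[No supercritical phase]\label{Pabs}
If \eqref{C} fails, then $\beta_c=\infty$.
\end{proposition}

\begin{lemma}\label{bounded}
If $B(r,r)$ is bounded, then \eqref{C} implies \eqref{A}.
\end{lemma}
\begin{proof}
Let $b>\sup_rB(r,r)$. As $B_{i,j}\le b$, the family $\mathscr I$ is finite. Hence $q_\kappa(k)<1$ for all $k$ beyond some $k_0$. Every such $k$ has an $m<k$ with $\kappa\sum_{l=m}^{k-1}M_l>(k-m)\log4$. Iterating gives $\kappa\sum_{l<k}M_l\ge(k-k_0)\log4$.

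It remains to see that $M$ is bounded. Let $r>b$ and $v=b/r$. A nearly optimal cut-off for $B(r,r)$ is smaller than $v$, so
\[
r\int_0^1\min\Big(1,r\int_v^1\varphi(s,t,2r)\dd s\Big)\dd t<b .
\]
The integrand is non-increasing in $t$, so it is smaller than $1$ for $t\ge v$. Thus $r^2\int_v^1\int_v^1\varphi(s,t,2r)\dd s\dd t\le b$, and $M(2r)\le6b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Proposition~\ref{Pabs}. In part (b), case (i) is Proposition~\ref{Phard}, case (ii) follows from Propositions~\ref{Pedges} and~\ref{Phubs}, and case (iii) follows from Lemma~\ref{bounded} and Proposition~\ref{Pedges}. Part (c) is proved in Section~\ref{counter}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) The first claim is Proposition~\ref{Pedges}. If $\int_1^\infty M(r)\dd r/r<\infty$, then $M(r)\to0$, so \eqref{A} fails. Moreover $B(r,r)$ is bounded by \eqref{Bh} and \eqref{hM}. Apply Lemma~\ref{bounded} and Proposition~\ref{Pabs}.

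(b) By the same results it suffices to bound $B(r,r)$. Let $m>1+\sup M$ and $y\ge r\ge m$. Put $K=(y/r)^{1/(\delta-1)}$ and $Y=Ky$. The definition of $M(Y)$ gives $\int_{m/Y}^1\int_{m/Y}^1\varphi(s,t,Y)\dd s\dd t\le m/Y^2$. Since $\rho$ is polynomial, $\varphi(s,t,y)\le CK^\delta\varphi(s,t,Y)$. Therefore
\[
\int_0^1\min\Big(1,r\int_{m/r}^1\varphi(s,t,y)\dd s\Big)\dd t\le\frac mY+\frac{CK^\delta rm}{Y^2}=\frac{(1+C)m}{y}\Big(\frac ry\Big)^{1/(\delta-1)} .
\]
The integral of the right side over $y\ge r$ does not depend on $r$, and the cut-off $m/r$ costs $m$.

(c) This follows from (a) and (b).
\end{proof}

\section{Proofs of Propositions~\ref{Phard}--\ref{Phubs}}\label{exist}

\subsection{Profiles of bounded support}
The first lemma holds for every profile.

\begin{lemma}\label{first}
Assume \eqref{C}. For every $\varepsilon>0$ there are $L$ and $\beta_0$ such that, for all $\beta\ge\beta_0$, the origin lies in the middle third of an isolated interval longer than $L$ with probability at most $\varepsilon$.
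\end{lemma}
\begin{proof}
Let $E_k$ be the event that the origin lies in the middle third of an isolated interval $J$ with $r_k/16<|J|\le r_k/4$.

If $E_k$ occurs for some $k\in[i,j]$, then $J\supset[0,r_i/64]$ and $|J|<r_j/2$. By Lemma~\ref{edges}(c),
\[
\P\Big(\bigcup_{k=i}^jE_k\Big)\le C_0e^{-c_0\beta B_{i,j}} .
\]

Next fix $m\le k$. On $E_k$, the right endpoint of $J$ lies in one of $8\cdot4^{k-m}$ intervals $[z,z+r_m/32]$ that cover $[0,r_k/4]$. For $m\le l<k$, the interval $[z-r_l/8,z-r_l/16]$ then lies in $J$, while $[z+r_l/16,z+r_l/8]$ lies outside $J$. So no edge joins them. For fixed $z$ these events are independent in $l$, and Lemma~\ref{edges}(d) gives
\[
\P(E_k)\le8\,(4C_0)^{k-m}\exp\Big(-c_0\beta\sum_{l=m}^{k-1}M_l\Big).
\]
Define $p\ge1$ by $4^p=4C_0$, and let $\beta\ge p\kappa/c_0$. Minimising over $m$ gives $\P(E_k)\le8q_\kappa(k)^p\le8q_\kappa(k)$.

Thus $\P(\bigcup_{k\ge k_0}E_k)$ is at most a constant times a tail of the series in \eqref{C}, uniformly in such $\beta$.
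\end{proof}

\begin{proof}[Proof of Proposition~\ref{Phard}]
First let $\rho=\1_{(0,a]}$. Then interleaving edges belong to the same cluster, as observed in \cite{GL} for the kernel $s\vee t$. To see this, take edges $xy$ and $x'y'$ with $x<x'<y<y'$. By symmetry, assume that the largest of the four marks belongs to $x$ or $y$, and let $v$ be the other endpoint of the edge $xy$. Compared with that vertex, $x'$ is closer to $v$ and has a smaller mark. So $x'$ is joined to $v$.

It follows that the \emph{span} of a finite cluster, meaning the convex hull of its locations, is isolated. Indeed, an edge leaving the span would start at a vertex outside the cluster, and so it would interleave with an edge of the cluster.

Suppose that $\beta_c=\infty$, and take $L$ from Lemma~\ref{first} with $\varepsilon=1/20$. Let $U$ be the union of all spans longer than $L$, and let $U'$ be the union of their middle thirds. Vertices with marks at most $1/2$ are adjacent whenever they are close enough, so $\P(0\in U)\ge1/2$ for large $\beta$.

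By Vitali's covering lemma, a finite family of intervals has a disjoint subfamily covering at least a third of its union. Apply this to the spans of length in $(L,L']$ that meet $[-n,n]$, take expectations, and let $n\to\infty$ and then $L'\to\infty$. By stationarity, $\P(0\in U')\ge\P(0\in U)/9\ge1/18$. This contradicts Lemma~\ref{first}.

A general profile of bounded support satisfies $p\1_{(0,a]}\le\rho\le\1_{(0,a']}$ for some $p,a,a'>0$. Condition \eqref{C} is monotone in $\rho$, so it holds for $\1_{(0,a']}$. By the first part and a dilation, the model with profile $\1_{(0,a]}$ percolates at some intensity $\beta$. That graph is obtained by site percolation with retention probability $p$ from the graph at intensity $\beta/p$. On a locally finite graph, if site percolation with parameter $p$ has an infinite cluster, then so does bond percolation with parameter $p$ \cite{Ham}; this comparison is also used in \cite{GLM}. So the model with profile $p\1_{(0,a]}$ percolates at intensity $\beta/p$.
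\end{proof}

\subsection{A lattice model}
In the graph $\mathscr H_\lambda$ on $\Z$, each site carries an independent Poisson process of marks of intensity $\lambda$ on $(0,1)$. Marks $s$ and $t$ at sites $z\ne z'$ are \emph{linked} independently with probability $\varphi(s,t,|z-z'|)$. Two sites are adjacent if they carry a linked pair of marks.

\begin{lemma}\label{lattice}
If $\mathscr H_\lambda$ has an infinite cluster with positive probability for some $\lambda$, then $\beta_c<\infty$.
\end{lemma}
\begin{proof}
Choose $\varepsilon\le1/2$ with $p:=\varphi(\frac12,\frac12,\varepsilon)>0$. Generate the edges of $\G_\beta$ from independent uniform variables, an edge being present when its variable is at most the connection probability.

In each cell $[\varepsilon z,\varepsilon(z+1))$, consider the vertices with marks below $1/2$, and call the leftmost one the anchor. Keep the anchor with probability $p$. Keep each other vertex if its edge variable with the anchor is at most $p$. The kept vertices of a cell are connected in $\G_\beta$, and their doubled marks form a Poisson process of intensity $p\beta\varepsilon/2$.

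Vertices in cells $z\ne z'$ are at distance at most $|z-z'|$, and their edge variables have not been inspected. Doubling marks only lowers connection probabilities. So $\mathscr H_{p\beta\varepsilon/2}$ can be realised in such a way that each of its clusters corresponds to a connected subset of $\G_\beta$.
\end{proof}

In the next two proofs $M$ or $B$ is not identically zero. Hence $\varphi(s,t,1)>0$ for small $s$ and $t$, and any fixed interval of sites is connected with probability tending to one as $\lambda\to\infty$.

\subsection{Renormalisation scheme}
We use the overlapping blocks of \cite{DGT}, as does \cite{GLM}, with two changes. We tolerate a fixed number of defects per step, so that \eqref{A} supplies enough usable scales in each step. We also include the mark statistics of the large cluster in the induction, which removes the need to decorrelate marks and clusters.

\begin{proof}[Proof of Proposition~\ref{Pedges}]
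By \eqref{A} there are $a\in(0,1]$ and $c>0$ such that $\mathcal S=\{k:M_k\ge a\}$ has at least $ck$ elements in $[1,k]$ for all large $k$. Fix an even integer $D\ge8/c$ and an integer $b$ with $2^{-b}\le a/8$, and put $m=2D+1$. For a large integer $k_0$ set
\[
k_n=D^nk_0,\qquad L_n=4^{k_n},\qquad i_n=k_n+b,\qquad\theta_n=\prod_{1\le j\le n}(1-L_j^{-1/2}).
\]
All requirements on $k_0$ will be independent of $\lambda\ge1$. The first is that $\theta_n>3/4$ for all $n$.

An \emph{$n$-block} is a set $[jL_n,(j+2)L_n)\cap\Z$ with $j\in\Z$. Its \emph{core} is the largest cluster of the graph formed inside the block by marks of class at most $i_n$, with ties broken by a fixed rule. The block is \emph{good} if its core has at least $2\theta_nL_n$ sites and carries at least $\theta_n\lambda L_n2^{-i}$ marks of class $i$ for every $i\le i_n$.

Let $p_n$ be the probability that an $n$-block is bad. We show that, for large $\lambda$,
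\begin{equation}\label{ind}
p_n\le L_n^{-2D}\qquad\text{for all }n .
\end{equation}
Once $k_0$ is fixed and large, this holds for $n=0$ and all large $\lambda$. Assume it for $n$, and consider the $n$-blocks inside an $(n+1)$-block.

\emph{Step 1: few defects.} If at least $2m$ blocks are bad, then $m$ of them have indices of equal parity and so are independent. This has probability at most $2(L_{n+1}p_n)^m\le2L_{n+1}^{-m}$.

Now condition on all marks of class at most $i_n$ and on their links of length less than $2L_n$. This determines the cores. Assume that fewer than $2m$ blocks are bad. The maximal sequences of consecutive good blocks form at most $2m$ disjoint intervals, which we call \emph{runs}. Cores of consecutive good blocks intersect because $\theta_n>3/4$. So the cores in a run are connected to each other.

\emph{Step 2: choice of scales.} The set $\mathcal S\cap[2k_n,k_{n+1}/2]$ has at least $ck_{n+1}/4$ elements. Discard those $k$ for which some run has length in $(r_k/(100m),r_k)$. This removes a number of scales that is bounded in terms of $m$. Sort the remaining $k$ by the number of runs of length at least $r_k$. For large $k_0$, one of these groups, say $\mathcal K$, has at least $c_1k_{n+1}$ elements, where $c_1=c/(16m+8)$.

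The runs of length at least $r_k$ are the same for all $k\in\mathcal K$; call them \emph{long}. For every $k\in\mathcal K$, the number of sites outside long runs is at most
\begin{equation}\label{gap}
2m\cdot\frac{r_k}{100m}+4mL_n\le\frac{r_k}{16},
\end{equation}
because $r_k\ge L_n^2\ge100mL_n$.

\emph{Step 3: joining the long runs.} Let one long run end at $x$ and the next begin at $x'$. For $k\in\mathcal K$ consider the intervals
\[
[x-r_k/4,\,x-r_k/8)\qquad\text{and}\qquad[x'+r_k/8,\,x'+r_k/4).
\]
Each is a disjoint union of good blocks of its run. By \eqref{gap}, distances between the two intervals lie in $[2L_n,r_k]$, so links between them are unexplored.

Put $\Lambda=3\lambda r_k/64$ and $u=a/(2r_k)$. In either interval, the cores carry at least $\Lambda2^{-i}$ marks of each class $i\le i_n$. They contain at least $3r_k/32$ sites, so their numbers of marks in the unexplored classes $i>i_n$ are Poisson with mean at least $2\Lambda2^{-i}$. As in Lemma~\ref{reg}, their marks are $(\Lambda,u)$-regular except with probability $3e^{-\Lambda u/16}$. Only classes $i\le2k+b\le i_{n+1}$ are needed for this.

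Since $M_k\ge a$, we have $r_k^2\int_u^1\int_u^1\varphi(s,t,r_k)\dd s\dd t\ge a/2$. If both sides are regular, their link probabilities therefore sum to at least $(3\lambda/128)^2a/2$. So the cores in the two intervals fail to be joined with probability at most some $\eta(\lambda)$, which depends only on $a$ and $\lambda$ and tends to $0$ as $\lambda\to\infty$.

Different $k$ use disjoint intervals and give conditionally independent attempts. Choose $\lambda$ so that $\eta(\lambda)^{c_1}\le4^{-m}$. Then the cores of all long runs lie in one cluster, except with probability $2mL_{n+1}^{-m}$.

\emph{Step 4: the new core.} Each long run contains disjoint good blocks covering all but at most $L_n$ of its sites. By \eqref{gap} and $r_k\le L_{n+1}^{1/2}$, these blocks together cover at least $2L_{n+1}(1-L_{n+1}^{-1/2})$ sites. The union $S$ of their cores thus has at least $2\theta_{n+1}L_{n+1}$ sites, and it carries the required number of marks of each class $i\le i_n$.

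The set $S$ is determined by the conditioning. So for $i_n<i\le i_{n+1}$, the number of its marks of class $i$ is Poisson, with mean at least twice the required number and at least $2^{-b}L_{n+1}^{1/2}$. Some class is deficient with probability at most $i_{n+1}\exp(-2^{-b}L_{n+1}^{1/2}/8)\le L_{n+1}^{-m}$.

Outside the three exceptional events, $S$ lies in the core of the $(n+1)$-block, and that block is good. Hence $p_{n+1}\le(2m+3)L_{n+1}^{-m}\le L_{n+1}^{-2D}$, which proves \eqref{ind}.

Averaging over the sites of a block, the cluster of the origin has at least $L_n$ sites with probability at least $\frac34(1-p_n)$. Let $n\to\infty$ and apply Lemma~\ref{lattice}.
\end{proof}

\subsection{Percolation through hubs}
When $M(r)\to0$, blocks need not contain dense clusters of their own. We follow cluster sizes instead. If most sites are connected to a rare kind of mark, then most sites lie in large clusters.

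\begin{proof}[Proof of Proposition~\ref{Phubs}]
If $\kappa M_l\le\log4$ for all $l\ge l_0$, then $q_\kappa(k)\ge\exp(-\kappa\sum_{l<l_0}M_l)$ for all $k$. So $\mathscr I$ covers all large scales. Choose $[i_n,j_n]\in\mathscr I$ recursively so that $[i_{n+1},j_{n+1}]$ contains $j_n+1$. Put
\[
b_n=B_{i_n,j_n},\qquad\varepsilon_n=\sum_{l\le n}2^{l-n}e^{-\kappa b_l},\qquad N_n=r_{i_n}\varepsilon_n^{-2},\qquad R_n=r_{j_n}\varepsilon_n^{-3}.
\]
Then $\sum_n\varepsilon_n<\infty$, $\varepsilon_n\ge e^{-\kappa b_n}$ and $\varepsilon_{n+1}\ge\varepsilon_n/2$. In particular $N_n\to\infty$ and $N_{n+1}\le16\varepsilon_nR_n$.

Write $r=r_{i_n}$, $R=r_{j_n}$ and $\eta_n=\sup_{y\ge R}M(y)$, so that $\eta_n\to0$. For large $n$, apply the first bound in \eqref{hM} for $y\le R_n$ and the second for $y>R_n$. This gives
\[
\int_R^\infty\!\!\int_{1/R_n}^1h_r(t,y)\dd t\dd y\le\eta_n\log(R_n/R)+\eta_n\le\eta_n(3\kappa b_n+1).
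\]
Since $b_n\to\infty$, it follows from \eqref{Bh} that, for large $n$,
\begin{equation}\label{hubmass}
\int_1^\infty\!\!\int_0^{1/R_n}h_r(t,y)\dd t\dd y\ge b_n/2 .
\end{equation}

Fix a large $n_0$. Split the marks of $\mathscr H_\lambda$ into independent families: \emph{base marks} of intensity $\lambda_0$, \emph{hubs} of intensity $2\kappa$, and \emph{$n$-leaves} of intensity $\varepsilon_n$ for each $n\ge n_0$. The total intensity $\lambda$ is finite. An \emph{$n$-hub} is a hub with mark at most $1/R_n$. Let $C_n$ be the cluster of the origin when we use the links between base marks and the links between $l$-leaves and $l$-hubs for $n_0\le l<n$. We claim that
\begin{equation}\label{step}
\P\big(|C_n|\ge N_n,\ |C_{n+1}|<N_{n+1}\big)\le(10+32\kappa)\varepsilon_n .
\end{equation}
We use the following form of the mass-transport principle. If a random set $T\subset\Z$ is jointly stationary with the graph, then
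\begin{equation}\label{mt}
\E\Big[\frac{|C_n\cap T|}{|C_n|};\,|C_n|<\infty\Big]\le\P(0\in T).
\end{equation}
To see this, let each site of $T$ spread unit mass evenly over its cluster, if that cluster is finite.

Call a site $z$ \emph{served} if $H(z):=\sum h_r(t,|y-z|)\ge1$, where the sum runs over the $n$-hubs $(y,t)$ with $y\ne z$. Since $1-e^{-h}\ge h/2$ on $[0,1]$, the Laplace formula for Poisson processes and \eqref{hubmass} give
\[
\P(z\text{ is not served})\le e\,\E e^{-H(z)}\le e^{1-\kappa b_n}\le3\varepsilon_n .
\]
By \eqref{mt}, with probability at most $6\varepsilon_n$ the cluster $C_n$ is finite and fewer than half of its sites are served.

Let $z$ be served, and put $F(s)=\sum\varphi(s,t,|y-z|)$, summed over the same hubs. Then $F$ is non-increasing and $\int_{1/r}^1F\ge1/r$. Whether $F(1/r)\ge1$ or not, this gives $\int_0^1\min(1,F)\ge1/r$. Given all hubs and $C_n$, the number of $n$-leaves at $z$ that are linked to an $n$-hub is therefore Poisson with mean at least $\varepsilon_n/(2r)$, independently over $z$. If $C_n$ contains at least $N_n/2$ served sites, then $C_{n+1}$ contains a site with an $n$-hub, except with probability $e^{-1/(4\varepsilon_n)}\le4\varepsilon_n$.

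Finally, a given site carries an $n$-hub with probability at most $2\kappa/R_n$. By \eqref{mt} for $C_{n+1}$, the probability that $C_{n+1}$ contains such a site and has fewer than $N_{n+1}$ sites is at most $2\kappa N_{n+1}/R_n\le32\kappa\varepsilon_n$. This proves \eqref{step}.

Choose $n_0$ so that the bounds in \eqref{step} sum to at most $1/4$. Then choose $\lambda_0$ so that $\P(|C_{n_0}|\ge N_{n_0})\ge3/4$. With probability at least $1/2$ we have $|C_n|\ge N_n$ for all $n\ge n_0$. Lemma~\ref{lattice} concludes the proof.
\end{proof}

\section{Proof of Proposition~\ref{Pabs}}\label{absence}
As in \cite{AN}, we surround the origin by isolated intervals. We find them by a weighted second moment argument over the scales, in the spirit of the capacity criteria for random coverings \cite{Shepp,Kahane}.

Fix $\beta\ge1$ and put $\kappa=2400\beta^2$. Define
\[
\pi(k,k)=\min\big(e^{-\kappa B_{k,k}},q_\kappa(k)\big),\qquad\pi(i,j)=e^{-\kappa B_{i,j}}\quad(i<j).
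\]
The function $\pi(i,j)$ increases to $1$ as $j\to\infty$. Let $D_k$ be the event that some isolated interval $J$ satisfies $[-2r_k,2r_k]\subset J\subset[-4r_k,4r_k]$.

\begin{lemma}\label{one}
There is $c_\beta>0$ such that $\P(D_k)\ge c_\beta\,\pi(k,k)$ for all $k$.
\end{lemma}
\begin{proof}
We use a recursion of the kind employed in \cite{Gouere}. Put $L=2r_k$. Let $\sigma_k$ be the probability that $[0,L]$ contains a point over which no edge of length at most $L$ passes. This event depends only on the graph in $[-L,2L]$, and $\sigma_0\ge e^{-4\beta}$.

The corresponding events for $[0,L]$ and $[3L,4L]$ are independent. If one of them occurs and $[-4L,8L]$ contains no edge longer than $L$, then the event at scale $k+1$ occurs. By Lemma~\ref{edges}(b) and the Harris inequality, $\sigma_{k+1}\ge\sigma_k(2-\sigma_k)e^{-\kappa M_k/4}$. Hence
\[
\frac1{\sigma_{k+1}}\le\frac{e^{\kappa M_k/4}}2\Big(\frac1{\sigma_k}+1\Big).
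\]
Iterating and using the definition of $q_\kappa$, we obtain
\[
\frac1{\sigma_k}\le\frac2{\sigma_0}\sum_{m=0}^k2^{m-k}\exp\Big(\frac\kappa4\sum_{l=m}^{k-1}M_l\Big)\le\frac2{\sigma_0}\sum_{m=0}^k2^{(m-k)/2}q_\kappa(k)^{-1/4}\le\frac7{\sigma_0}\,q_\kappa(k)^{-1/4}.
\]
The event $D_k$ occurs if both $[-2L,-L]$ and $[L,2L]$ contain a point as above and no edge longer than $L$ has an endpoint in $[-2L,2L]$. By Lemma~\ref{edges}(a) and the Harris inequality,
\[
\P(D_k)\ge\sigma_k^2\,e^{-16\beta^2B_{k,k}}\ge(\sigma_0/7)^2\pi(k,k).\qedhere
\]
\end{proof}

\begin{lemma}\label{two}
For $i\le l<j$,
\[
\P(D_i\cap D_j)\le\P(D_i)\P(D_j)\big(\pi(i,l)\,\pi(l,j-1)\big)^{-1/4}.
\]
\end{lemma}
\begin{proof}
Let $I=[-6r_l,6r_l]$. Let $D_i'$ be the event $D_i$ for the subgraph induced on $I$, and let $D_j'$ be the event $D_j$ for the subgraph induced on the complement of $I$. These events are independent, and they contain $D_i$ and $D_j$ respectively.

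If $D_i'$ occurs and no edge longer than $2r_l$ has an endpoint in $[-4r_i,4r_i]$, then $D_i$ occurs. If $D_j'$ occurs and no edge longer than $2r_{j-1}$ has an endpoint in $I$, then $D_j$ occurs, because $2r_j-6r_l\ge2r_{j-1}$. The Harris inequality and Lemma~\ref{edges}(a) give
\[
\P(D_i)\ge\P(D_i')\,e^{-16\beta^2B_{i,l}},\qquad\P(D_j)\ge\P(D_j')\,e^{-24\beta^2B_{l,j-1}} .
\]
As $24\beta^2\le\kappa/4$, the claim follows.
\end{proof}

The next statement is a discrete Frostman lemma. For weights $w_k$ we write $w[i,j]=\sum_{k=i}^jw_k$.

\begin{lemma}\label{frost}
Suppose that \eqref{C} fails. For every $k_0$ there are finitely supported weights $w_k\ge0$, $k\ge k_0$, with total mass $W\ge1/4$ and with $w[i,j]\le\pi(i,j)$ for all $k_0\le i\le j$.
\end{lemma}
\begin{proof}
Define recursively $w_j=\min_{k_0\le i\le j}\big(\pi(i,j)-w[i,j-1]\big)$. These weights satisfy the constraints, and they are non-negative because $\pi(i,j-1)\le\pi(i,j)$. Every $j$ is the right end of an interval $[i,j]$ with $w[i,j]=\pi(i,j)$. Working backwards from $j$, we can partition $[k_0,j]$ into intervals whose costs $\pi$ sum to $w[k_0,j]$.

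Suppose that $w[k_0,j]\le1/4$ for all $j$. Only finitely many intervals with a given left end have cost at most $1/4$. By K\"onig's lemma, $[k_0,\infty)$ then has a partition into intervals of total cost at most $1/4$. Removing the singletons whose cost is $q_\kappa(k)$ leaves a family that satisfies \eqref{C}, a contradiction. So $w[k_0,j]>1/4$ for some $j$, and we truncate there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pabs}]
Take the weights of Lemma~\ref{frost} and put $X=\sum_kw_k\1_{D_k}/\P(D_k)$, so that $\E X=W$. By Lemma~\ref{one}, the diagonal terms of $\E X^2$ sum to at most $W/c_\beta$.

For $i<j$ with $w_i>0$, choose $l\in[i,j-1]$ such that both $w[i,l]$ and $w[l,j-1]$ are at least $w[i,j-1]/2$. Lemma~\ref{two} gives
\[
\frac{\P(D_i\cap D_j)}{\P(D_i)\P(D_j)}\le\sqrt2\,w[i,j-1]^{-1/2}.
\]
Since $w_i\,w[i,j-1]^{-1/2}\le2\big(w[i,j-1]^{1/2}-w[i+1,j-1]^{1/2}\big)$, the sum over $i$ telescopes. We get $\E X^2\le W/c_\beta+6W^{3/2}$, and so
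\[
\P\Big(\bigcup_{k\ge k_0}D_k\Big)\ge\frac{(\E X)^2}{\E X^2}\ge\frac1{4/c_\beta+12}.
\]
On this event every cluster meeting $[-r_{k_0},r_{k_0}]$ is finite. The bound does not depend on $k_0$. Hence all clusters are finite with positive probability, and therefore almost surely.
\end{proof}

\section{Proof of Theorem~\ref{main}(c)}\label{counter}
In the example, hubs alternate with large numbers of long edges. The long edges prevent isolated intervals. But where the hubs are missing, the long edges end in small clusters and cannot be concatenated.

\subsection{The model and the covering condition}
Let $K_n=2^{5^n}$, so that $K_{n+1}=K_n^5$. Let $R_0=1$, and let $R_n$ be a power of $4$ with $\log R_n\ge(K_{n+1}R_{n-1})^2$. Define
\[
\rho(z)=\max\{1/R_m:\ m\ge0,\ z\le K_{m+1}\}.
\]
For $s\le t$, let $1/g(s,t)$ be the largest value provided by the following \emph{rules}, where $k\ge1$:
\begin{itemize}
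\item the value $1$ (the rule of index $0$);
\item rule $\mathsf H_k$: the value $R_k/K_k$, if $s\le k/R_k$ and $t\le e^{-K_{k-1}}$;
\item rule $\mathsf P_k$: the value $R_k/K_{k+1}$, if $s\le K_k/R_k$.
\end{itemize}
Both functions are monotone. They are integrable as required, since $\sum_mK_{m+1}/R_m$ and $\sum_k(k/K_k+K_k/K_{k+1})$ are finite.

Let $y\le R_n$. Rule $\mathsf H_n$ gives $\varphi(s,t,y)\ge1/R_{n-1}$ for $s\le e^{-K_{n-1}}$ and $t\le n/R_n$. Distinguish whether the cut-off $u$ exceeds $e^{-K_{n-1}}/2$. In both cases we find
\[
B(r,R_n/4)\ge n/2\qquad\text{for }2R_{n-1}e^{K_{n-1}}\le r\le R_n/4 .
\]
Let $\mathscr I$ consist of these ranges of scales, one for each $n$. Rule $\mathsf P_n$ and \eqref{rect} give $M(R_n/4)\ge K_n/64$. For $\kappa=128$ and $r_k\ge R_n$, this yields $q_\kappa(k)\le4(r_k/R_n)e^{-2K_n}$. The uncovered scales with $R_n\le r_k<2R_ne^{K_n}$ thus contribute $O(e^{-K_n})$, and \eqref{C} holds.

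\subsection{Absence of percolation}
Fix $\beta$, on which implied constants may depend. Let $n$ be large and $J=[-K_nR_n,K_nR_n]$. Assign to each edge a rule that attains $1/g$, and the \emph{level} $m$ for which its connection probability is $1/R_m$. The length of the edge is then at most $K_{m+1}/g$.

For each type of edge below, the table bounds the order of the probability that such an edge has an endpoint in $J$. Rows 1--3 count edges. Rows 4 and 5 count vertices that are within reach of $J$ and have the small mark required by the rule.
\[
\begin{array}{lll}
\text{type}&\text{length at most}&\text{bound}\\\hline
\text{level }m>n,\ \text{rule of index}<m&K_{m+1}R_{m-1}&R_m^{-1}\log R_m\\
\mathsf P_k,\ k>n,\ \text{level }k&R_k&R_k^{-1}\log R_k\\
\mathsf H_k,\ \text{level }m\in\{k-1,k\},\ m\ge n&K_{k+1}R_k&kK_kK_{k+1}e^{-K_{k-1}}\\
\mathsf P_k,\ k>n,\ \text{level}<k&R_kK_k^{-4}&K_k^{-3}\\
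\mathsf H_k,\ k>n,\ \text{level}<k-1&R_kK_{k-1}^{-4}&kK_{k-1}^{-4}
\end{array}
\]
The sum of these bounds tends to $0$ as $n\to\infty$.

Put $d=R_nK_n^{-4}$, and call a vertex a \emph{centre} if its mark is at most $K_n/R_n$. With probability tending to one, every edge with an endpoint in $J$ is of one of the remaining four kinds:
\begin{enumerate}[(1)]
\item a rule of index less than $n$ and level at most $n$: the length is at most $K_{n+1}R_{n-1}\le\sqrt{\log R_n}$;
\item rule $\mathsf H_n$ and level less than $n$: the length is at most $R_n$, and one endpoint has mark at most $n/R_n$;
\item rule $\mathsf P_n$ and level less than $n$: the length is at most $d$, and one endpoint is a centre;
\item rule $\mathsf P_n$ and level $n$: the length is at most $R_n$, one endpoint is a centre, and the connection probability is $1/R_n$.
\end{enumerate}
The \emph{star} of a centre consists of the centre and its neighbours along edges of kind (4). It has diameter at most $2R_n$. The following three statements also hold with probability tending to one.

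First, every subinterval of $J$ of length $d$ contains a vertex-free interval of length $2\sqrt{\log R_n}$. Indeed, a given interval of that length is vertex-free with probability $R_n^{-o(1)}$, while $d=R_n^{1-o(1)}$ and $|J|=R_n^{1+o(1)}$. Consequently, paths in $J$ that use only edges of kind (1) have diameter at most $d$.

Second, stars of distinct centres in $J$ are more than $3d$ apart. Indeed, star points have density $O(K_n/R_n)$. By the Mecke formula, the expected number of pairs of points from distinct stars within distance $3d$, coinciding points included, is $O(|J|\,d\,(K_n/R_n)^2)=O(1/K_n)$.

Third, both components of $J\setminus[-R_n,R_n]$ contain an interval $V$ of length $5R_n$ with no mark at most $n/R_n$. Indeed, there are of order $K_n$ independent trials, each with success probability $e^{-5\beta n}$.

Suppose that all of this holds and that some path leads from $[-R_n,R_n]$ out of $J$. Until it leaves $J$, its edges have length at most $R_n$. So it has a subpath inside one of the intervals $V$ that crosses the middle part of $V$ of length $3R_n$, each of its edges having an endpoint in that middle part. This subpath contains no edge of kind (2).

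Each edge of kind (3) or (4) has both endpoints within distance $d$ of the star of its centre. Consecutive such edges are separated by a piece of diameter at most $d$, so they belong to the same star. The subpath therefore has diameter at most $2R_n+4d<3R_n$, a contradiction.

Hence, with probability tending to one, all clusters meeting $[-R_n,R_n]$ are finite. As $\beta$ was arbitrary, $\beta_c=\infty$. \qed

\end{document}
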